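\documentclass{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\wh}{\widehat}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\coo}{\mathrm{c}_{00}}
\newcommand{\sH}{\mathsf{H}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\LL}{L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Multiplicativity of the Cowling-Haagerup constant]{A short proof of multiplicativity of the Cowling-Haagerup constant of quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

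\begin{abstract}
We give a short proof of Krajczok's theorem that the Cowling-Haagerup constant of discrete quantum groups and its central variant are multiplicative under direct products. Slicing an approximate identity of the product with one separating functional on the first factor produces an approximate identity of the second factor with the required bound. The same argument gives $\Lambda_{cb}(\GG_1\times\GG_2)=\Lambda_{cb}(\GG_1)\Lambda_{cb}(\GG_2)$ for all locally compact quantum groups.
\end{abstract}

\maketitle

\section{Introduction}

A locally compact group $G$ is weakly amenable if its Fourier algebra has an approximate identity which is bounded in the norm of completely bounded multipliers. The best bound is the Cowling-Haagerup constant $\Lambda_{cb}(G)\in[1,+\infty]$. One of its basic properties is the formula $\Lambda_{cb}(G\times H)=\Lambda_{cb}(G)\Lambda_{cb}(H)$ of Cowling and Haagerup \cite[Corollary 1.5]{CH}. Analogous formulas hold for minimal tensor products of $\mathrm{C}^*$-algebras (\cite{SS}, \cite[Theorem 12.3.13]{BO}), for standard invariants of subfactors \cite{Brothier} and, by recent work of Arhancet \cite{Arhancet}, for the weak Haagerup constant of locally compact groups.

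For a discrete quantum group $\Gamma$ one has the constant $\Lambda_{cb}(\Gamma)$ and also a central version $\cZ\Lambda_{cb}(\Gamma)$ (Definition \ref{def:constant}). Freslon showed that $\Lambda_{cb}$ is submultiplicative, and observed that in the unimodular case equality follows from the $\mathrm{C}^*$-algebraic formula \cite[Proposition 3.2, Remark 3.3]{Freslon}. Krajczok \cite[Theorem 4.8]{Krajczok} then proved that both constants are multiplicative for all discrete quantum groups. His proof identifies them with approximation constants of $\mathrm{C}(\wh\Gamma)$ viewed as an operator (bi)module over $\LL^1(\wh\Gamma)$. It perturbs the approximating maps so that they fix a finite dimensional submodule, and then adapts the argument of \cite[Theorem 12.3.13]{BO} to quotient norms on module projective tensor products.

We prove the same result (Theorem \ref{thm:main}) directly from the definition. If $t<\Lambda_{cb}(\Gamma_1)$, the Hahn-Banach theorem gives a finitely supported functional $\phi$ which is contractive on finitely supported multipliers of $\Gamma_1$ and satisfies $\phi(\I)>t$. The slice map $\phi\otimes\id$ does not increase the multiplier norm (Lemma \ref{lem:slice}). Hence $\phi(\I)^{-1}(\phi\otimes\id)$ turns an approximate identity of $\Gamma_1\times\Gamma_2$ bounded by $C$ into one of $\Gamma_2$ bounded by $C/t$. The central case needs no separate treatment.

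Duality is the traditional route to lower bounds of this kind (see \cite{CH,SS,BO}), and we claim no novelty for using it. The closest argument we know is Arhancet's, which concerns classical groups. It combines a polar formula for the weak Haagerup constant, obtained from the predual of the space of Herz-Schur multipliers, with a slice estimate and the multiplicativity of a dual seminorm \cite[Propositions 3.2, 4.2, 5.1]{Arhancet}. Lemma \ref{lem:slice} is an operator algebraic counterpart of that slice estimate, and rests on the same exchange of two slices. We need neither the polar formula nor the dual seminorm, because we separate in one factor only and use the sliced net itself as the approximate identity.

Since the proof uses so little, it also applies to $\Lambda_{cb}$ of arbitrary locally compact quantum groups. We record this extension, which we have not seen in the literature, in Proposition \ref{prop:lcqg}.

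\section{Preliminaries and notation}

Here we fix notation and list the standard facts used below. General references are \cite{ER} for operator spaces and \cite{Brannan,DKV,NT} for quantum groups. We write $\odot$ for the algebraic tensor product, $\bar\otimes$ for the von Neumann algebraic one, and $\MM_n$ for the algebra of complex $n\times n$ matrices.

Let $M,N$ be von Neumann algebras. Normal completely bounded maps $S$ on $M$ and $T$ on $N$ have a normal tensor product on $M\bar\otimes N$, with $\|S\otimes T\|_{cb}\le\|S\|_{cb}\|T\|_{cb}$. If $y\in N$ and $\nu\in N_*$ have norm at most one, then the maps $M\ni x\mapsto x\otimes y\in M\bar\otimes N$ and $\id\otimes\nu\colon M\bar\otimes N\to M$ are completely contractive.

We use the Hahn-Banach theorem in the following form (\cite[Theorem 3.7]{Rudin}, rescaled by $t$).
\begin{itemize}
\item[(HB)] Let $K$ be a non-empty, convex, balanced subset of a locally convex space, let $z\notin\overline K$ and let $t>0$. Then there is a continuous linear functional $\phi$ with $|\phi|\le t$ on $K$ and $\phi(z)>t$.
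\end{itemize}

Let $\Gamma$ be a discrete quantum group. Its compact dual $\wh\Gamma$ has von Neumann algebra $\LL^\infty(\wh\Gamma)$, with predual $\LL^1(\wh\Gamma)$ and comultiplication $\wh\Delta$. For each class $\alpha\in\Irr(\wh\Gamma)$ of irreducible representations fix a unitary representative $U^\alpha\in\LL^\infty(\wh\Gamma)\otimes\B(\sH_\alpha)$, where $\dim\sH_\alpha<\infty$. The algebra $\ell^\infty(\Gamma)$ consists of the bounded families $a=(a(\alpha))_\alpha$ with $a(\alpha)\in\B(\sH_\alpha)$. The finitely supported families form the subalgebra $\coo(\Gamma)$, whose centre $\cZ\coo(\Gamma)$ is spanned by the units $p_\alpha$ of the blocks $\B(\sH_\alpha)$. We always give $\ell^\infty(\Gamma)$ the topology of pointwise convergence. It is locally convex, and every continuous linear functional has the form
\begin{equation}\label{eq:functional}
\phi(a)=\sum_{\alpha\in F}\phi_\alpha(a(\alpha)),\qquad F\subseteq\Irr(\wh\Gamma)\text{ finite},\quad\phi_\alpha\in\B(\sH_\alpha)^*.
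\end{equation}

The map $\LL^1(\wh\Gamma)\ni\omega\mapsto((\omega\otimes\id)U^\alpha)_\alpha\in\ell^\infty(\Gamma)$ is injective. Its image is the Fourier algebra $\A(\Gamma)$, which contains $\coo(\Gamma)$. If $a\in\A(\Gamma)$ corresponds to $\omega$, the associated left multiplier and its norm are
\begin{equation}\label{eq:theta}
\Theta(a)=(\omega\otimes\id)\wh\Delta\colon\LL^\infty(\wh\Gamma)\to\LL^\infty(\wh\Gamma),\qquad\|a\|_{cb}=\|\Theta(a)\|_{cb}.
\end{equation}

The product $\Gamma=\Gamma_1\times\Gamma_2$ of two discrete quantum groups is determined by
\begin{equation}\label{eq:product}
\LL^\infty(\wh\Gamma)=\LL^\infty(\wh\Gamma_1)\bar\otimes\LL^\infty(\wh\Gamma_2),\qquad\wh\Delta=(\id\otimes\mathrm{flip}\otimes\id)(\wh\Delta_1\otimes\wh\Delta_2).
\end{equation}
By \cite{Wang}, $\Irr(\wh\Gamma)=\Irr(\wh\Gamma_1)\times\Irr(\wh\Gamma_2)$, with $U^{(\alpha,\beta)}=U^\alpha_{13}U^\beta_{24}$ acting on $\sH_\alpha\otimes\sH_\beta$. Writing $(b\otimes c)(\alpha,\beta)=b(\alpha)\otimes c(\beta)$, we have $p_{(\alpha,\beta)}=p_\alpha\otimes p_\beta$ and
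\begin{equation}\label{eq:c00}
\coo(\Gamma)=\coo(\Gamma_1)\odot\coo(\Gamma_2),\qquad\cZ\coo(\Gamma)=\cZ\coo(\Gamma_1)\odot\cZ\coo(\Gamma_2).
\end{equation}
If $b\in\A(\Gamma_1)$ and $c\in\A(\Gamma_2)$ correspond to $\omega_1$ and $\omega_2$, then $b\otimes c$ corresponds to $\omega_1\otimes\omega_2$. So \eqref{eq:theta} and \eqref{eq:product} give
\begin{equation}\label{eq:tensor}
\Theta(b\otimes c)=\Theta(b)\otimes\Theta(c),\qquad\|b\otimes c\|_{cb}\le\|b\|_{cb}\|c\|_{cb}.
\end{equation}

\section{Cowling-Haagerup constant and slices of multipliers}

We now define the two constants in a common notation and prove the only estimate that we need.

\begin{definition}\label{def:constant}
Let $\Gamma$ be a discrete quantum group and $V\subseteq\coo(\Gamma)$ a linear subspace. Let $\Lambda(V)$ be the infimum of all $C>0$ such that $\I$ is the pointwise limit of a net $(a_i)$ in $V$ with $\|a_i\|_{cb}\le C$, where $\inf\emptyset=+\infty$. The Cowling-Haagerup constant of $\Gamma$ and its central variant are
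\[
\Lambda_{cb}(\Gamma)=\Lambda(\coo(\Gamma)),\qquad\cZ\Lambda_{cb}(\Gamma)=\Lambda(\cZ\coo(\Gamma)).
\]
\end{definition}

If $e$ is the trivial representation, then $\Theta(a)\I=a(e)\I$, so $\|a\|_{cb}\ge|a(e)|$. Every admissible $C$ is therefore at least $1$. Thus $\Lambda(V)\ge1$, and our constants are those of \cite[Definition 3.4]{Krajczok}.

\begin{lemma}\label{lem:slice}
Let $\Gamma_1,\Gamma_2$ be discrete quantum groups and $V_k\subseteq\A(\Gamma_k)$ linear subspaces. Let $\phi$ be a linear functional on $V_1$ with $|\phi(b)|\le\|b\|_{cb}$ for all $b\in V_1$. Then
\[
\|(\phi\otimes\id)(a)\|_{cb}\le\|a\|_{cb}\qquad(a\in V_1\odot V_2).
\]
\end{lemma}

\begin{proof}
Fix $n\ge1$, an element $y\in\LL^\infty(\wh\Gamma_2)\otimes\MM_n$ and a normal functional $\nu$ on this algebra, with $\|y\|,\|\nu\|\le1$. Define
\[
\psi(c)=\nu\bigl((\Theta(c)\otimes\id_{\MM_n})(y)\bigr)\qquad(c\in V_2).
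\]
The supremum of $|\psi(c)|$ over all choices of $n,y,\nu$ is $\|c\|_{cb}$.

Put $b=(\id\otimes\psi)(a)\in V_1$. Expanding $a$ into simple tensors and using \eqref{eq:tensor}, we get
\[
\Theta(b)(x)=(\id\otimes\nu)\bigl((\Theta(a)\otimes\id_{\MM_n})(x\otimes y)\bigr)\qquad(x\in\LL^\infty(\wh\Gamma_1)).
\]
As $x\mapsto x\otimes y$ and $\id\otimes\nu$ are complete contractions, $\|b\|_{cb}\le\|a\|_{cb}$. Hence
\[
\bigl|\psi\bigl((\phi\otimes\id)(a)\bigr)\bigr|=|\phi(b)|\le\|b\|_{cb}\le\|a\|_{cb}.
\]
Now take the supremum over $n,y,\nu$.
\end{proof}

\section{Cowling-Haagerup constant of the product}

We prove multiplicativity for arbitrary spaces of finitely supported multipliers. Both parts of the main theorem are special cases.

\begin{proposition}\label{prop:main}
Let $\Gamma_1,\Gamma_2$ be discrete quantum groups and $V_k\subseteq\coo(\Gamma_k)$ linear subspaces. Then $\Lambda(V_1\odot V_2)=\Lambda(V_1)\Lambda(V_2)$.
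\end{proposition}

\begin{proof}
The inequality $\le$ is the usual one (cf.\ \cite[Proposition 3.2]{Freslon}). If nets $(b_i)$ in $V_1$ and $(c_j)$ in $V_2$ converge pointwise to $\I$ and are bounded by $C_1$ and $C_2$, then $(b_i\otimes c_j)$ converges pointwise to $\I$ and is bounded by $C_1C_2$, by \eqref{eq:tensor}.

For the converse we may assume $\Lambda(V_1\odot V_2)<+\infty$. Let $(a_i)$ be a net in $V_1\odot V_2$ with $\|a_i\|_{cb}\le C$ and $a_i\to\I$ pointwise, and let $0<t<\Lambda(V_1)$. Then $\I$ is not in the closure of the convex, balanced set $\{b\in V_1:\|b\|_{cb}\le t\}$. By (HB) there is a functional $\phi$ on $\ell^\infty(\Gamma_1)$ of the form \eqref{eq:functional} such that
\[
|\phi(b)|\le\|b\|_{cb}\quad(b\in V_1),\qquad\phi(\I)>t.
\]
Set $c_i=\phi(\I)^{-1}(\phi\otimes\id)(a_i)\in V_2$. Lemma \ref{lem:slice} gives $\|c_i\|_{cb}\le C/t$. Since $F$ is finite, for every $\beta\in\Irr(\wh\Gamma_2)$ we have
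\[
c_i(\beta)=\frac1{\phi(\I)}\sum_{\alpha\in F}(\phi_\alpha\otimes\id)\bigl(a_i(\alpha,\beta)\bigr)\longrightarrow\frac1{\phi(\I)}\sum_{\alpha\in F}\phi_\alpha(p_\alpha)\,p_\beta=p_\beta.
\]
So $c_i\to\I$ pointwise, and $t\,\Lambda(V_2)\le C$. Letting $t$ increase to $\Lambda(V_1)$, we obtain $\Lambda(V_1)\Lambda(V_2)\le C$. (As both constants are at least $1$, this shows in particular that neither is infinite.) It remains to take the infimum over $C$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.8]{Krajczok}}]\label{thm:main}
For all discrete quantum groups $\Gamma_1,\Gamma_2$ we have, in $[1,+\infty]$,
\[
\Lambda_{cb}(\Gamma_1\times\Gamma_2)=\Lambda_{cb}(\Gamma_1)\,\Lambda_{cb}(\Gamma_2)\quad\text{and}\quad\cZ\Lambda_{cb}(\Gamma_1\times\Gamma_2)=\cZ\Lambda_{cb}(\Gamma_1)\,\cZ\Lambda_{cb}(\Gamma_2).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:c00}, this is Proposition \ref{prop:main} for $V_k=\coo(\Gamma_k)$ and for $V_k=\cZ\coo(\Gamma_k)$.
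\end{proof}

This completes the proof of the main theorem. We close by showing that discreteness is not needed for the first formula.

For a locally compact quantum group $\GG$, identify $\A(\GG)$ with the Banach algebra $\LL^1(\wh\GG)$, whose product is $ab=(a\otimes b)\wh\Delta$. Define $\Theta(a)$ and $\|a\|_{cb}$ by \eqref{eq:theta}. The map $\Theta(a)$ is the adjoint of the left multiplication $L_a\colon b\mapsto ab$ on $\A(\GG)$, and
\begin{equation}\label{eq:norms}
\|L_a\|\le\|a\|_{cb}\le\|a\|_{\A(\GG)}.
\end{equation}
The constant $\Lambda_{cb}(\GG)$ is the infimum of all $C$ for which $\A(\GG)$ has a left approximate identity $(a_i)$ with $\|a_i\|_{cb}\le C$ (cf.\ \cite[Definition 5.12]{Brannan}). By \eqref{eq:norms} it is at least $1$. The product $\GG=\GG_1\times\GG_2$ is again described by \eqref{eq:product}. Thus $\A(\GG_1)\odot\A(\GG_2)$ is a dense subalgebra of $\A(\GG)$, and \eqref{eq:tensor} holds. The proof of Lemma \ref{lem:slice} used no other property of the product than \eqref{eq:product} and \eqref{eq:tensor}, so the lemma holds in this setting too.

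\begin{proposition}\label{prop:lcqg}
For all locally compact quantum groups $\GG_1,\GG_2$ we have
\[
\Lambda_{cb}(\GG_1\times\GG_2)=\Lambda_{cb}(\GG_1)\,\Lambda_{cb}(\GG_2).
\]
\end{proposition}

\begin{proof}
Write $\GG=\GG_1\times\GG_2$ and $A_k=\A(\GG_k)$. Let $(b_i)$ and $(c_j)$ be left approximate identities of $A_1$ and $A_2$ with multiplier norms at most $C_1$ and $C_2$. Then $\|L_{b_i\otimes c_j}\|\le\|b_i\otimes c_j\|_{cb}\le C_1C_2$. The operators $L_{b_i\otimes c_j}$ converge strongly to the identity on $A_1\odot A_2$, hence on $\A(\GG)$. This proves $\le$.

Conversely, suppose $\Lambda_{cb}(\GG)<C<+\infty$. By \eqref{eq:norms} and density, $\A(\GG)$ has a left approximate identity $(a_i)$ which lies in $A_1\odot A_2$ and satisfies $\|a_i\|_{cb}\le C$. Let $0<t<\Lambda_{cb}(\GG_1)$. In $\B(A_1)$ with the strong operator topology, $\id$ is not in the closure of $\{L_b:\|b\|_{cb}\le t\}$. So (HB) gives a strongly continuous functional, necessarily of the form
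\[
f(T)=\sum_{r=1}^m\langle x_r,Td_r\rangle,\qquad x_r\in\LL^\infty(\wh\GG_1),\quad d_r\in A_1,
\]
such that $f(\id)>t$ and $\phi(b)=f(L_b)$ satisfies $|\phi(b)|\le\|b\|_{cb}$ on $A_1$. Set $c_i=f(\id)^{-1}(\phi\otimes\id)(a_i)\in A_2$. By Lemma \ref{lem:slice}, $\|c_i\|_{cb}\le C/t$. The maps $x_r\otimes\id\colon\A(\GG)\to A_2$, $\omega\mapsto\omega(x_r\otimes\,\cdot\,)$, are bounded, so for every $c\in A_2$
\[
f(\id)\,c_ic=\sum_{r=1}^m(x_r\otimes\id)\bigl(a_i(d_r\otimes c)\bigr)\longrightarrow\sum_{r=1}^m\langle x_r,d_r\rangle\,c=f(\id)\,c
\]
in norm. Thus $(c_i)$ is a left approximate identity of $A_2$, and $t\,\Lambda_{cb}(\GG_2)\le C$. Let $t$ increase to $\Lambda_{cb}(\GG_1)$ and $C$ decrease to $\Lambda_{cb}(\GG)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arhancet}
C.~Arhancet.
\newblock Multiplicativity of the weak Haagerup constant.
\newblock Preprint, arXiv:2609.35211, 2026.

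\bibitem{Brannan}
M.~Brannan.
\newblock Approximation properties for locally compact quantum groups.
\newblock In {\em Topological quantum groups}, Banach Center Publ. 111, pages 185--232. Polish Acad. Sci. Inst. Math., Warsaw, 2017.

\bibitem{Brothier}
A.~Brothier.
\newblock Weak amenability for subfactors.
\newblock arXiv:1410.2875, 2014.

\bibitem{BO}
N.~P. Brown and N.~Ozawa.
\newblock {\em $C^*$-algebras and finite-dimensional approximations}.
\newblock Graduate Studies in Mathematics 88. American Mathematical Society, 2008.

\bibitem{CH}
M.~Cowling and U.~Haagerup.
\newblock Completely bounded multipliers of the Fourier algebra of a simple Lie group of real rank one.
\newblock {\em Invent. Math.}, 96(3):507--549, 1989.

\bibitem{DKV}
M.~Daws, J.~Krajczok, and C.~Voigt.
\newblock The approximation property for locally compact quantum groups.
\newblock {\em Adv. Math.}, 438:109452, 2024.

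\bibitem{ER}
E.~G. Effros and Z.-J. Ruan.
\newblock {\em Operator spaces}.
\newblock London Mathematical Society Monographs, New Series 23. Oxford University Press, 2000.

\bibitem{Freslon}
A.~Freslon.
\newblock Permanence of approximation properties for discrete quantum groups.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 65(4):1437--1467, 2015.

\bibitem{Krajczok}
J.~Krajczok.
\newblock Cowling-Haagerup constant of the product of discrete quantum groups.
\newblock {\em Doc. Math.}, 29(6):1499--1518, 2024. Statement numbers refer to arXiv:2401.16917.

\bibitem{NT}
S.~Neshveyev and L.~Tuset.
\newblock {\em Compact quantum groups and their representation categories}.
\newblock Cours Sp\'ecialis\'es 20. Soci\'et\'e Math\'ematique de France, Paris, 2013.

\bibitem{Rudin}
W.~Rudin.
\newblock {\em Functional analysis}.
\newblock Second edition. McGraw-Hill, New York, 1991.

\bibitem{SS}
A.~M. Sinclair and R.~R. Smith.
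\newblock The Haagerup invariant for tensor products of operator spaces.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 120(1):147--153, 1996.

\bibitem{Wang}
S.~Wang.
\newblock Tensor products and crossed products of compact quantum groups.
\newblock {\em Proc. London Math. Soc. (3)}, 71(3):695--720, 1995.

\end{thebibliography}

\end{document}
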